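# A short proof of critical global well-posedness for the radial defocusing wave equation outside a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Xu recently proved that the defocusing wave equation with power $3<p<5$ outside a ball in $\mathbb R^3$ is globally well-posed for radial data in the scaling-critical Sobolev space. We give a short, self-contained proof that uses only the sine transform, Hölder's inequality, the contraction principle and the ordinary energy identity. The same proof reaches below the critical regularity and gives a polynomial bound on the growth of the solution.

## 1. Introduction

Let $\Omega=\{x\in\mathbb R^3:|x|>1\}$ and $F(u)=|u|^{p-1}u$. We study
$$
u_{tt}-\Delta u+F(u)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1}
$$
All functions are real-valued and radial. Let $A$ be the square root of the nonnegative Dirichlet Laplacian on $\Omega$. Write $\dot H^\sigma=\dot H^\sigma_{D,\mathrm{rad}}(\Omega)$ for the homogeneous Sobolev space with norm $\|A^\sigma f\|_2$, and give $\mathcal H^\sigma=\dot H^\sigma\times\dot H^{\sigma-1}$ its Hilbert norm. The free evolution
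$$
S(t)=\begin{pmatrix}\cos tA& A^{-1}\sin tA\\ -A\sin tA&\cos tA\end{pmatrix}
$$
is a strongly continuous group of isometries of each $\mathcal H^\sigma$. As usual, a *solution* of (1) on an interval $I\ni0$ is a pair $\vec u=(u,u_t)\in C(I;\mathcal H^s)$ that satisfies Duhamel's formula
$$
\vec u(t)=S(t)(u_0,u_1)-\int_0^tS(t-\tau)\bigl(0,F(u(\tau))\bigr)\,d\tau. \tag{2}
$$

Our aim is a simple proof of the following result.

**Theorem 1** (Xu [12, Theorem 1.1]). *Let $3<p<5$ and $s_c=\frac32-\frac2{p-1}$. For every $(u_0,u_1)\in\mathcal H^{s_c}$, problem (1) has a unique solution $\vec u\in C(\mathbb R;\mathcal H^{s_c})$. For every $T>0$, the data-to-solution map is locally Lipschitz from $\mathcal H^{s_c}$ to $C([-T,T];\mathcal H^{s_c})$.*

### Previous results

Radial finite-energy solutions of (1) are bounded, which gives global existence for every power; see D'Ancona [4]. Below the energy space, Xu and Yang [13] proved global well-posedness for $p=3$ and $\frac34<s<1$. Xu, Yang and You [14] proved it for $3<p<5$ and $1-\frac{(p+3)(1-s_c)}{4(2p-3)}<s<1$. Both papers also assume $u_0\in L^{p+1}$. Lin [9] treated $p=3$ and $\frac12\le s\le\frac34$ by a logarithmic energy inequality.

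To our knowledge, the only previous proof of Theorem 1 is that of [12], which adapts Dodson's argument in $\mathbb R^3$ [5]. It uses a small-data theory based on Strichartz estimates, weighted Littlewood–Paley and Strichartz estimates uniform in the radius of the obstacle, a weighted paraproduct estimate, a Morawetz identity and a corrected energy.

### What is new

We prove Theorem 1 without any of those tools. At no extra cost, the argument gives a stronger statement.

**Theorem 2.** *Let $p\ge3$ and $\frac12<s<1$ satisfy*
$$
\text{(A)}\quad (p+1)\left(\tfrac32-s\right)>3,\qquad\qquad \text{(B)}\quad (p-1)(1-s)<1 .
$$
*For every $(u_0,u_1)\in\mathcal H^s$, problem (1) has a unique solution $\vec u\in C(\mathbb R;\mathcal H^s)$. For every $T>0$, the data-to-solution map from $\mathcal H^s$ to $C([-T,T];\mathcal H^s)$ is Lipschitz on bounded sets. Moreover, there is $\kappa=\kappa(p,s)$ such that*
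$$
\|\vec u(t)\|_{\mathcal H^s}\le C(p,s,K)\,(1+|t|)^\kappa\qquad\text{whenever }\|(u_0,u_1)\|_{\mathcal H^s}\le K .
$$

**Theorem 2 contains Theorem 1.** If $3<p<5$, then $\frac12<s_c<1$. At $s=s_c$, condition (A) reads $\frac{2(p+1)}{p-1}>3$, which is $p<5$. Condition (B) reads $\frac{5-p}2<1$, which is $p>3$.

Both conditions are open, so global well-posedness persists below $s_c$, for all $\frac{p-2}{p-1}<s\le s_c$.

### The idea

Subtract from $u$ the free wave $z$ generated by the frequencies above $N$, and let $E$ be the energy of $u-z$. The direct estimate for $E'$ contains the superlinear term $\|z\|_\infty E^{(p+1)/4}$. In [12] this term is identified as the obstruction to a direct argument.

Our observation is that the term is harmless. Outside a ball, radial functions obey the one-dimensional Bernstein bound $\|z\|_\infty\lesssim N^{1/2-s}$. Initially $E\lesssim N^{2(1-s)}$. While this bound persists, the relative growth rate caused by the superlinear term is
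$$
\|z\|_\infty E^{(p-3)/4}\lesssim N^{-(p-3)/4}\qquad\text{at } s=s_c .
$$
So $E$ stays under control for a time that tends to infinity with $N$. The scale-invariant Strichartz norms used for the high frequencies in [14] gain only $N^{s_c-s}$, which gives no power of $N$ at $s=s_c$.

Frequency truncation is due to Bourgain [1] and was applied to wave equations by Kenig, Ponce and Vega [7]. We use the one-step form of Gallagher and Planchon [6], with a free high-frequency wave as in Burq and Tzvetkov [2]. The sine representation below is the one used by Li, Smith and Zhang [8]. The pointwise bound (4) is of Strauss type [11, 3] and also appears in [12]. The local theory is the classical argument of Segal [10]. These references are for credit only: no result from them is assumed.

## 2. Two lemmas

From now on $p$ and $s$ are as in Theorem 2, and implicit constants may depend on them. We write $r=|x|$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega)$.

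For radial $f$ we have $\Delta f=r^{-1}(rf)''$ and $\|f\|_2^2=4\pi\int_1^\infty|rf|^2\,dr$. Thus $f\mapsto rf$ turns the radial Dirichlet Laplacian into the Dirichlet Laplacian on a half-line, which the sine transform diagonalizes. This gives a unitary map $f\mapsto\hat f$ from $L^2_{\rm rad}(\Omega)$ onto $L^2(0,\infty)$ such that
$$
f(r)=\frac1{\sqrt2\,\pi r}\int_0^\infty\sin\bigl(\lambda(r-1)\bigr)\hat f(\lambda)\,d\lambda,
\qquad \|f\|_{\dot H^\sigma}=\|\lambda^\sigma\hat f\|_{L^2(0,\infty)} . \tag{3}
$$
Under this map $A$ becomes multiplication by $\lambda$, and $\dot H^\sigma$ becomes $L^2(\lambda^{2\sigma}d\lambda)$.

Let $Y=L^{p+1}(\Omega)\cap L^\infty(\Omega)$, with norm $\|f\|_Y=\max\{\|f\|_{p+1},\|f\|_\infty\}$. Then $\|f\|_q\le\|f\|_Y$ for $p+1\le q\le\infty$.

**Lemma 3.** *The following estimates hold.*

(a) $\|f\|_Y\lesssim\|f\|_{\dot H^s}$.

(b) $\|f\|_\infty\lesssim\|f\|_{\dot H^1}$.

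(c) $\|f\|_\infty\lesssim N^{1/2-s}\|f\|_{\dot H^s}$ *if $\hat f$ vanishes on $(0,N)$.*

*Proof.* For $\frac12<\sigma<\frac32$ and $\rho\ge0$, a change of variables gives
$$
\int_0^\infty\sin^2(\lambda\rho)\,\lambda^{-2\sigma}\,d\lambda=C_\sigma\rho^{2\sigma-1},\qquad C_\sigma<\infty .
$$
By Cauchy–Schwarz, the integral in (3) therefore converges absolutely for $f\in\dot H^\sigma$, and
$$
|f(r)|\lesssim_\sigma r^{\sigma-3/2}\|f\|_{\dot H^\sigma}. \tag{4}
$$
Since $r>1$, the case $\sigma=1$ gives (b). The case $\sigma=s$ gives (a), because $r^{s-3/2}\in Y$ by (A). For (c), Cauchy–Schwarz gives
$$
|f(r)|\le\int_N^\infty|\hat f|\,d\lambda\lesssim N^{1/2-s}\|f\|_{\dot H^s}.\qquad\square
$$

**Lemma 4.** *For radial $f,g\in Y$,*
$$
\|F(f)-F(g)\|_2+\|F(f)-F(g)\|_{\dot H^{s-1}}\lesssim\bigl(\|f\|_Y+\|g\|_Y\bigr)^{p-1}\|f-g\|_Y .
$$

*Proof.* Put $G=F(f)-F(g)$, so that $|G|\le p(|f|+|g|)^{p-1}|f-g|$. Hölder's inequality gives
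$$
\|G\|_{q/p}\le p\bigl(\|f\|_q+\|g\|_q\bigr)^{p-1}\|f-g\|_q .
$$
Taking $q=2p$ and $q=p+1$, we obtain the required bound for $\|G\|_2$ and for $\|G\|_{(p+1)/p}$.

By duality, Lemma 3(a) gives $\|G\|_{\dot H^{-s}}\lesssim\|G\|_{(p+1)/p}$. Finally, $-s<s-1<0$ implies $\lambda^{s-1}\le\lambda^{-s}+1$. Hence $\|G\|_{\dot H^{s-1}}\le\|G\|_{\dot H^{-s}}+\|G\|_2$. $\square$

In particular, $F:\dot H^s\to\dot H^{s-1}$ is Lipschitz on bounded sets, and (2) makes sense for every $\vec u\in C(I;\mathcal H^s)$.

## 3. The a priori bound

Set
$$
\delta=\min\Bigl\{\frac{1-(p-1)(1-s)}2,\ 1-s\Bigr\},\qquad \kappa=1+\frac{p(1-s)}\delta .
$$
By (B), $\delta>0$.

**Proposition 5.** *If $\vec u$ is a solution on $[0,T]$ and $\|\vec u(0)\|_{\mathcal H^s}\le K$, then*
$$
\sup_{0\le t\le T}\|\vec u(t)\|_{\mathcal H^s}\le C(p,s,K)\,(1+T)^\kappa .
$$

*Proof.* In this proof, constants may depend on $p$, $s$ and $K$. They do not depend on $T$ or on the parameter $N\ge1$, which is chosen in Step 4.

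**Step 1: splitting.** Define $\vec z=(z,z_t)$ and $\vec v=(v,v_t)$ by
$$
\vec z(t)=S(t)\,\mathbf 1_{(N,\infty)}(A)\,\vec u(0),\qquad \vec v=\vec u-\vec z .
$$
Then $\|\vec z(t)\|_{\mathcal H^s}\le K$, and $\widehat{z(t)}$ vanishes on $(0,N)$. By Lemma 3, the functions $u$, $z$, $v$ belong to $C([0,T];Y)$, and
$$
\|z(t)\|_Y\lesssim1,\qquad \|z(t)\|_\infty\lesssim N^{1/2-s}. \tag{5}
$$
Since $\vec v(0)=\mathbf 1_{(0,N]}(A)\,\vec u(0)$, we also have
$$
\|v(0)\|_Y\lesssim1,\qquad\|\vec v(0)\|_{\mathcal H^1}\le KN^{1-s}. \tag{6}
$$

**Step 2: the energy identity.** We check that
$$
E(t)=\frac12\|\vec v(t)\|_{\mathcal H^1}^2+\frac1{p+1}\|v(t)\|_{p+1}^{p+1}
$$
is finite and of class $C^1$ on $[0,T]$, and satisfies the usual identity
$$
E'=\langle F(v)-F(v+z),\,v_t\rangle . \tag{7}
$$
By (2),
$$
S(-t)\vec v(t)=\vec v(0)-\int_0^tS(-\tau)\bigl(0,F(u(\tau))\bigr)\,d\tau .
$$
Lemma 4 gives $F(u)\in C([0,T];L^2)$, so the right side belongs to $C^1([0,T];\mathcal H^1)$. Since $S(t)$ is an isometry of $\mathcal H^1$, it follows that $\vec v\in C([0,T];\mathcal H^1)$ and
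$$
\frac d{dt}\,\frac12\|\vec v\|_{\mathcal H^1}^2=-\langle F(u),v_t\rangle .
$$
For the potential energy, put $d_h=v(t+h)-v(t)=\int_t^{t+h}v_t\,d\tau$. As $h\to0$, we have $d_h\to0$ in $Y$ and $d_h/h\to v_t(t)$ in $L^2$. Since $F:Y\to L^2$ is continuous,
$$
\frac{\|v(t+h)\|_{p+1}^{p+1}-\|v(t)\|_{p+1}^{p+1}}{(p+1)h}
=\int_0^1\Bigl\langle F\bigl(v(t)+\theta d_h\bigr),\frac{d_h}h\Bigr\rangle\,d\theta
\longrightarrow\langle F(v(t)),v_t(t)\rangle .
$$
Adding the two derivatives proves (7).

**Step 3: the energy inequality.** We have the pointwise bound
$$
|F(v+z)-F(v)|\lesssim|z|\,|v|^{p-1}+|z|^p .
$$
By Lemma 3(b) and $p\ge3$,
$$
\bigl\||v|^{p-1}\bigr\|_2^2\le\|v\|_\infty^{p-3}\,\|v\|_{p+1}^{p+1}\lesssim E^{(p-3)/2}\,E=E^{(p-1)/2}.
$$
Thus (7), Cauchy–Schwarz and (5) give
$$
E'\lesssim E^{1/2}\Bigl(\|z\|_\infty E^{(p-1)/4}+\|z\|_{2p}^p\Bigr)
\lesssim N^{1/2-s}E^{(p+1)/4}+E^{1/2}. \tag{8}
$$

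**Step 4: the choice of $N$.** Put $y=N^{-2(1-s)}E$. By (6), $y(0)\le C_0$ for some constant $C_0$. Inequality (8) becomes
$$
y'\lesssim N^{\frac{(p-1)(1-s)-1}2}\,y^{(p+1)/4}+N^{-(1-s)}y^{1/2}
\le N^{-\delta}\bigl(y^{(p+1)/4}+y^{1/2}\bigr).
$$
So there is a constant $C_1$ such that $y'\le C_1N^{-\delta}$ whenever $y\le C_0+1$. Choose
$$
N=(1+C_1T)^{1/\delta}.
$$
If $y$ first reached the value $C_0+1$ at a time $t\le T$, we would have
$$
1\le y(t)-y(0)\le C_1TN^{-\delta}<1,
$$
which is impossible. Hence $E\lesssim N^{2(1-s)}$ on $[0,T]$. By (5) and Lemma 3(b),
$$
\|u\|_Y\le\|z\|_Y+\|v\|_Y\lesssim1+E^{1/(p+1)}+E^{1/2}\lesssim N^{1-s}\qquad\text{on }[0,T].
$$
Finally, (2) and Lemma 4 with $g=0$ give
$$
\|\vec u(t)\|_{\mathcal H^s}\le K+\int_0^T\|F(u(\tau))\|_{\dot H^{s-1}}\,d\tau
\lesssim1+TN^{p(1-s)}\lesssim(1+T)^\kappa .\qquad\square
$$

## 4. Proof of Theorem 2

By time reversal it suffices to consider $t\ge0$. Lemmas 3(a) and 4 give a constant $C=C(p,s)$ such that
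$$
\|F(f)-F(g)\|_{\dot H^{s-1}}\le CR^{p-1}\|f-g\|_{\dot H^s}
\qquad\text{if }\|f\|_{\dot H^s},\ \|g\|_{\dot H^s}\le2R. \tag{9}
$$

**Local existence.** Suppose the data have $\mathcal H^s$ norm at most $R$, and let $\tau_R=(2CR^{p-1})^{-1}$. By (9), the right side of (2) maps the closed ball of radius $2R$ in $C([0,\tau_R];\mathcal H^s)$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point is a solution on $[0,\tau_R]$.

**Uniqueness.** Let $\vec u$ and $\vec w$ be solutions on $[0,T]$. By continuity, both are bounded in $\mathcal H^s$ by some $R$. Then (2), (9) and Gronwall's inequality give
$$
\sup_{0\le t\le T}\|\vec u(t)-\vec w(t)\|_{\mathcal H^s}\le e^{CR^{p-1}T}\,\|\vec u(0)-\vec w(0)\|_{\mathcal H^s}. \tag{10}
$$
In particular, solutions with the same data coincide.

**Global existence.** Fix $T>0$ and data of norm at most $K$. Let $R=C(p,s,K)(1+T)^\kappa$. By Proposition 5, a solution on any interval $[0,T']$ with $T'\le T$ satisfies $\|\vec u(T')\|_{\mathcal H^s}\le R$. It therefore extends to $[0,T'+\tau_R]$, and finitely many such steps reach $T$. Since $T$ is arbitrary, the solution is global. Proposition 5 gives the stated growth bound.

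**Lipschitz dependence.** The same $R$ bounds, on $[0,T]$, every solution whose data have norm at most $K$. So (10) shows that the data-to-solution map is Lipschitz on the ball of radius $K$ in $\mathcal H^s$.

This proves Theorem 2, and hence Theorem 1. $\square$

**Remark 6.** Uniqueness also holds among distributional solutions with $(u,u_t)\in C(I;\mathcal H^s)$, because these satisfy (2). Indeed, let $\tilde u$ be the first component of the right side of (2). By (3) and (4), the function $r(u-\tilde u)$ is continuous on $I\times[1,\infty)$ and vanishes at $r=1$. It solves the free one-dimensional wave equation with zero Cauchy data, so it vanishes by d'Alembert's formula.

**Remark 7.** The argument of [12] also yields a time-independent energy bound for its low-frequency remainder. That bound is not part of Theorem 1, and we neither use nor reprove it: our cutoff $N$ depends on $T$.
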